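\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Non-uniqueness of gradient Gibbs measures for integer-valued surfaces with a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-15mm}

\begin{abstract}
A random surface with a convex nearest-neighbour potential is known to have exactly one minimal ergodic gradient Gibbs measure of each interior slope if its heights are real, or if its heights are integers and the dimension is two. We show that this fails for integer heights in high dimensions, even when every edge carries the same even potential. For an explicit class of potentials, which includes restricted solid-on-solid potentials and multiples of $|k|^p$, there are at least two such measures of slope zero, exchanged by turning the surface upside down. Along the way we prove that these surfaces concentrate on two consecutive heights, by combining a generalised H\"older inequality, Harper's isoperimetric theorem and the chessboard estimate.
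\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60K35; 82B41; 82B26

\section{Introduction}

A basic principle in the theory of random surfaces is that, for a convex interaction, the macroscopic slope determines the local statistics. This principle underlies the passage from microscopic models to limit shapes and hydrodynamic equations. In this paper we show that it is false for integer-valued surfaces in high dimensions.

To state the problem, let $V:\Z\to[0,\infty]$ be even and convex, with $V(0)=0$ and $0<V(1)<\infty$. A height function $h:\Z^d\to\Z$ has formal energy
\[\sum_{x\sim y}V(h(x)-h(y)),\]
where the sum runs over nearest-neighbour edges. We regard $h$ as defined up to an additive constant, so that it is determined by its gradient $\eta(x)=(h(x+e_i)-h(x))_{1\leq i\leq d}$. A \emph{gradient measure} is a probability measure on such height functions. It is a \emph{gradient Gibbs measure} if, for each finite $\Lambda\subset\Z^d$, the conditional law of the heights in $\Lambda$ given those outside is proportional to $\exp(-\sum V(h(x)-h(y)))$, the sum being over the edges that meet $\Lambda$.

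Let $\nu$ be a translation-invariant gradient measure whose energy $\mathcal{E}(\nu)=\sum_{i}\E_\nu[V(\eta_i(0))]$ is finite. Since $V(k)\geq V(1)|k|$, its \emph{slope} $\E_\nu[\eta(0)]$ exists, and the entropy per site $s(\nu)$ of the field $\eta$ is finite. Its \emph{free energy} is $F(\nu)=\mathcal{E}(\nu)-s(\nu)$. We call $\nu$ a \emph{phase} if it is an ergodic gradient Gibbs measure that minimises $F$ among the translation-invariant gradient measures of the same slope.

For real heights and uniformly convex potentials, Funaki and Spohn \cite{fs} proved that the slope determines the phase. Sheffield \cite{sheffield} treated general convex nearest-neighbour potentials. He proved that the phase of an interior slope is unique if the heights are real, if $d\leq2$, if the slope is irrational, or if there is a rough phase of that slope. This leaves integer heights at rational slopes in dimensions $d\geq3$; see the open problems in Chapter 10 of \cite{sheffield}. If the potential may vary periodically from edge to edge, then there is room to build an Ising model into it by hand. The question is therefore of most interest in the fully symmetric setting described above, and there, to our knowledge, it has remained open even at slope zero.

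We answer it in the negative. Our potentials are those for which
\begin{equation}\label{cond}
V(1)=\frac{\beta}{2d},\qquad \tau:=\sum_{|k|\geq2}\mathrm{e}^{-V(k)}\leq\frac{1}{(2d)^2}.
\end{equation}

\begin{theorem}\label{main}
For each $\beta>2$ there is a $d_0$ such that the following holds for all $d\geq d_0$. If $V$ is even and convex, with $V(0)=0$, and satisfies (\ref{cond}), then there is a phase $\nu$ of slope zero that is not invariant under $h\mapsto-h$. In particular, $\nu$ and its image under this map are two distinct phases of slope zero.
\end{theorem}

\begin{remark}
Condition (\ref{cond}) holds for the restricted solid-on-solid model with $V(1)=\beta/(2d)$ and $V(k)=\infty$ for $|k|\geq2$. It also holds for
\[V(k)=\frac{\beta}{2d}|k|^p,\qquad p\geq2\log_2(2d),\quad\beta>2.\]
When $p$ is an even integer, this is a strictly convex polynomial. The real-valued model with the same potential has a unique phase of every slope, by \cite{sheffield}.
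\end{remark}

The phases are obtained from periodic boundary conditions. For a multiple $L\geq8$ of $4$, let $\T=(\Z/L\Z)^d$. Let $\P_L$ be the probability measure on functions $h:\T\to\Z$, modulo constants, given by
\[\P_L(h)=\frac{1}{Z_L}\exp\bigg(-\sum_{x\sim y}V(h(x)-h(y))\bigg).\]
A \emph{torus limit} is a subsequential weak limit, as $L\to\infty$, of the law of $\eta$ under $\P_L$. Put $\Lambda_n=\{-n,\ldots,n\}^d$, and let $q_n(k)$ be the proportion of the sites of $\Lambda_n$ that have height $k$. We write $u=\lim_{n}|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}\eta(x)$ for the empirical slope. Our second theorem says that the surface lives mostly on two consecutive heights, and makes substantial use of both.

\begin{theorem}\label{flat}
For each $\beta>0$ there is a $\delta>0$ with the following property. Let $0<\gamma<1/2$, let $d$ be sufficiently large in terms of $\beta$ and $\gamma$, and let $V$ be even and convex, with $V(0)=0$, and satisfy (\ref{cond}). Then every torus limit $\mu$ satisfies
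\begin{align}
\label{fa}\liminf_{n\to\infty}\mu\big(q_n(a)+q_n(a+1)\geq1-\gamma\text{ for some }a\in\Z\big)&\geq1-\gamma,\\
\label{fb}\limsup_{n\to\infty}\mu\big(q_n(a)>1-\delta/3\text{ for some }a\in\Z\big)&\leq\gamma,\\
\label{fc}\mu(u\neq0)&\leq\gamma.
\end{align}
\end{theorem}

Theorem \ref{flat} explains Theorem \ref{main}. A surface that is confined to two heights is an Ising model, and for $\beta>2$ this Ising model is ordered. The surface is then either a plane with upward bumps or a plane with downward bumps, and no vertical shift turns one into the other.

Let us compare these results with earlier work. Biskup and Koteck\'y \cite{bk} found two ergodic gradient Gibbs measures of slope zero for a real-valued model with a non-convex potential. Peled \cite{peled} proved that uniformly random Lipschitz functions in high dimensions concentrate on two heights. This is the restricted solid-on-solid model with $\beta=0$, for which his estimates are much stronger than those of Theorem \ref{flat}; see \cite{ps} for a general theory of such entropic order. Flat phases whose mean height is neither an integer nor a half-integer have been predicted in the physics literature for models with further-neighbour interactions \cite{pw}.

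The proofs draw on several known ideas. The bound of Section \ref{sec2} is a version of the comparison with a complete bipartite graph developed by Kahn \cite{kahn}, Galvin and Tetali \cite{gt} and Galvin \cite{galvin}. Engbers and Galvin \cite{eg} combined bounds of this kind with isoperimetry on tori of fixed side length, and Hadas and Spinka \cite{hs} have combined entropy bounds with reflection positivity for the hard-core model. The Ising representation of the signs of a surface, used in Section \ref{sec4}, can be found in \cite{cap,lo}.

\begin{remark}
We do not compute $d_0$, and the proof does not decide whether uniqueness can fail in low dimensions such as $d=3$. Nor do we claim that there are exactly two phases of slope zero.
\end{remark}

In Section \ref{sec2}, we show that almost every site sees exactly two heights among its neighbours. Theorem \ref{flat} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}. In Section \ref{sec5}, we verify that torus limits exist, are Gibbs measures and minimise the free energy. That section is independent of the others.

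\section{The heights around a site}\label{sec2}

Throughout, $\beta>0$ is fixed, $V$ satisfies (\ref{cond}), $D=2d$ and $N=L^d$. We write $C$ for constants that depend only on $\beta$. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in $V$ and $L$, and $d$ is always assumed to be large. A site is even or odd according to the sum of its coordinates.

Let $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$ and $t=\mathrm{e}^{-\beta}$, and define
\[f=\max_{0\leq\theta\leq1}\{H(\theta)-\beta\theta(1-\theta)\},\qquad
\psi(\theta)=H(\theta)+\log\big(\mathrm{e}^{-\beta\theta}+\mathrm{e}^{-\beta(1-\theta)}\big).\]

\begin{lemma}\label{calc}
We have $\psi\leq2f$ on $[0,1]$. Moreover, there are $\delta\in(0,1/2)$ and $\kappa>0$, depending only on $\beta$, such that
\begin{equation}\label{gap}
\log(1+2t)\leq2f-\kappa,\qquad\text{and}\qquad\psi(\theta)\leq2f-\kappa\quad\text{if }\min\{\theta,1-\theta\}\leq\delta.
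\end{equation}
\end{lemma}

\begin{proof}
The variational formula for the logarithm of a sum gives
\[\psi(\theta)=\max_{0\leq\theta'\leq1}\big\{H(\theta)+H(\theta')-\beta\theta(1-\theta')-\beta\theta'(1-\theta)\big\}.\]
Since $\theta(1-\theta')+\theta'(1-\theta)=\theta(1-\theta)+\theta'(1-\theta')+(\theta-\theta')^2$, this is at most $2f$. Next, $f\geq\max_\theta\{H(\theta)-\beta\theta\}=\log(1+t)$. Hence $2f>\log(1+2t)>\log(1+t)=\psi(0)=\psi(1)$, and (\ref{gap}) follows by continuity.
\end{proof}

We fix these values of $\delta$ and $\kappa$. Say that a site has \emph{type} $a\in\Z$ if all $D$ of its neighbours have heights in $\{a,a+1\}$, and each of these two heights occurs at least $\delta D$ times among them. A site that has no type is \emph{untyped}. Being untyped does not depend on the additive constant, and neither does the difference between the types of two sites.

We shall use the following case of Finner's generalised H\"older inequality \cite{finner}. Suppose that finitely many variables each range over a finite set, that $g_v\geq0$ is a function of the variables in a subset $A_v$, and that each variable belongs to exactly $D$ of the sets $A_v$. Then
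\begin{equation}\label{finner}
\sum_{\varphi}\prod_vg_v(\varphi|_{A_v})\leq\prod_v\bigg(\sum_yg_v(y)^D\bigg)^{1/D}.
\end{equation}

\begin{lemma}\label{expmom}
Let $U_{\mathrm{o}}$ be the number of untyped odd sites of $\T$. Then
\[\E_L[\mathrm{e}^{\kappa U_{\mathrm{o}}}]\leq2(CD)^{N/(2D)}.\]
\end{lemma}

\begin{proof}
We first bound $Z_L$ from below. Restrict to functions with values in $\{0,1\}$, at most two of which agree modulo constants. Jensen's inequality, applied to independent Bernoulli$(\theta)$ heights, gives
\begin{equation}\label{zlow}
Z_L\geq\tfrac12\mathrm{e}^{fN},
\end{equation}
because each of the $DN/2$ edges has expected energy $2\theta(1-\theta)\beta/D$.

For the upper bound, record the heights of the even sites modulo $5$, normalised so that the origin has height $0$. At each odd site $v$, record also the vector $k=(h(w)-h(v))_{w\sim v}\in\Z^D$. These data determine $h$, and $k$ determines whether $v$ is untyped. For $y\in(\Z/5\Z)^D$, put
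\[g(y)=\sum_{s\in\Z/5\Z}\ \sum_{k:\,k_i\equiv y_i-s\ \forall i}\mathrm{e}^{\kappa\mathbf{1}(k\text{ is untyped})}\prod_{i=1}^D\mathrm{e}^{-V(k_i)}.\]
Every even site has $D$ odd neighbours, and so (\ref{finner}) yields
\begin{equation}\label{zup}
Z_L\E_L[\mathrm{e}^{\kappa U_{\mathrm{o}}}]\leq\bigg(\sum_yg(y)^D\bigg)^{N/(2D)}.
\end{equation}

Let $g_0(y)$ be defined in the same way as $g(y)$, but with $\kappa$ replaced by $0$ and with $k$ restricted to $\{-1,0,1\}^D$. Call $y$ \emph{balanced} if it takes exactly two values, which are consecutive, and takes each of them at least $\delta D$ times. If $y$ is balanced, then no $k$ that contributes to $g_0(y)$ is untyped. The sum of $\mathrm{e}^{-V}$ over any residue class is at most $1+\tau$, so the terms of $g(y)$ in which some $|k_i|\geq2$ add up to at most $5\mathrm{e}^\kappa D\tau(1+\tau)^{D-1}\leq C/D$. Thus
\[g(y)\leq\mathrm{e}^{\kappa\mathbf{1}(y\text{ is not balanced})}g_0(y)+C/D.\]
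Either $g_0(y)=0$ or $g_0(y)\geq\mathrm{e}^{-\beta}$. Consequently,
\begin{equation}\label{gsplit}
\sum_yg(y)^D\leq C\sum_{y\text{ balanced}}g_0(y)^D+C\mathrm{e}^{\kappa D}\sum_{y\text{ not balanced}}g_0(y)^D+(5C/D)^D.
\end{equation}

There are three kinds of $y$ for which $g_0(y)>0$.
\begin{enumerate}
\item[(i)] If $y$ is constant, then $g_0(y)=1+2t$. These $y$ contribute $5(1+2t)^D$ to $\sum_y g_0(y)^D$.
\item[(ii)] Suppose that the set of values of $y$ is $\{s-1,s+1\}$ or $\{s-1,s,s+1\}$. Then only this $s$ contributes to $g_0(y)$, and $g_0(y)^D=t^{\#\{i:\,y_i\neq s\}}$. These $y$ contribute at most $5(1+2t)^D$.
\item[(iii)] Suppose that the set of values is $\{s,s+1\}$, with $s+1$ taken $\theta D$ times. Then $g_0(y)=\mathrm{e}^{-\beta\theta}+\mathrm{e}^{-\beta(1-\theta)}$. Since $\binom{D}{\theta D}\leq\mathrm{e}^{DH(\theta)}$, each value of $\theta$ contributes at most $5\mathrm{e}^{D\psi(\theta)}$.
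\end{enumerate}
By Lemma \ref{calc}, the first sum on the right-hand side of (\ref{gsplit}) is at most $CD\mathrm{e}^{2fD}$, and the second is at most $CD\mathrm{e}^{(2f-\kappa)D}$. Hence $\sum_yg(y)^D\leq CD\mathrm{e}^{2fD}$. Inserting this into (\ref{zup}) and using (\ref{zlow}) completes the proof.
\end{proof}

\begin{corollary}\label{few}
Let $U$ be the number of untyped sites of $\T$. For every event $A$ with $\P_L(A)\geq\mathrm{e}^{-N/d}$,
\[\E_L[U\,|\,A]\leq CN\frac{\log d}{d}.\]
In particular, under $\P_L$ or any torus limit, a given site is untyped with probability $o(1)$.
\end{corollary}

\begin{proof}
By Jensen's inequality, $\kappa\E_L[U_{\mathrm{o}}\,|\,A]\leq\log\E_L[\mathrm{e}^{\kappa U_{\mathrm{o}}}]-\log\P_L(A)$. Now apply Lemma \ref{expmom}, which by translation invariance also holds for the even sites.
\end{proof}

We must also control adjacent sites of different types. Call an even site a \emph{border site} if it has a type and one of its neighbours has a different type.

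\begin{lemma}\label{border}
Let $A$ be an event that depends only on the height differences between even sites. Then, for each even site $v$,
\[\P_L(A,\ v\text{ is a border site})\leq2\mathrm{e}^\beta\,\P_L(A,\ v\text{ is untyped}).\]
\end{lemma}

\begin{proof}
Suppose that $v$ has type $a$, and let $w$ be the first neighbour of $v$, in some fixed order, that has a type $b\neq a$. Change $h(w)$ to the least element $c$ of $\{b,b+1\}\setminus\{a,a+1\}$. As $w$ is odd, this does not affect $A$. After the change, each edge at $w$ has energy at most $\beta/D$, so the probability of the configuration is multiplied by at least $\mathrm{e}^{-\beta}$.

Among the neighbours of $v$, the heights $a$ and $a+1$ now each occur at least $\delta D-1\geq2$ times, and $c$ occurs exactly once. Therefore $v$ is untyped, and $w$ can be recovered from the new configuration. The old height of $w$ was $a$ or $a+1$, so the map is at most two-to-one.
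\end{proof}

\section{Proof of Theorem \ref{flat}}\label{sec3}

We pass from single sites to blocks, and then from blocks to the whole lattice. A \emph{block} is a set $B=2z+\{0,1,2\}^d$ in $\T$ or $\Z^d$. There are $N/2^d$ blocks in $\T$. Two blocks are \emph{adjacent} if they share a $(d-1)$-dimensional face. The map
\[\pi:\{0,1\}^D\to B,\qquad\pi(y)=2z+(y_1+y_2,\ldots,y_{D-1}+y_D),\]
preserves adjacency and parity. Let $\lambda_B$ be the image under $\pi$ of the uniform probability measure, so that $\lambda_B$ is a product of $d$ copies of $(\frac14,\frac12,\frac14)$. For a given site $x$, the mass $\lambda_B(x)$ is the same for all blocks that contain $x$, and
\begin{equation}\label{cover}
\sum_{B\ni x}\lambda_B(x)=2^{-d}.
\end{equation}

Fix $0<\epsilon<1/16$. From now on $d$ is large in terms of $\beta$ and $\epsilon$. Say that an odd site of $B$ has \emph{$B$-type} $a$ if its neighbours in $B$ all have heights in $\{a,a+1\}$, and each of these heights occurs at least twice among them. The block $B$ is \emph{good}, with \emph{level} $a$, if the odd sites that do not have $B$-type $a$ have $\lambda_B$-mass at most $\epsilon$. Otherwise $B$ is \emph{bad}. Whether $B$ is bad depends only on the height differences between its even sites.

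\begin{lemma}\label{adjacent}
Adjacent good blocks have the same level.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ have levels $a$ and $a'$. The measures $\lambda_B$ and $\lambda_{B'}$ agree on the common face, and give its odd sites mass $1/8>2\epsilon$. So some site $v$ of the face has $B$-type $a$ and $B'$-type $a'$. Only one neighbour of $v$ lies in $B\setminus B'$. Hence both $a$ and $a+1$ occur among its neighbours in $B'$, which forces $a=a'$.
\end{proof}

We use two classical results. The first is a standard consequence of Harper's theorem.

\begin{theorem}[Harper \cite{harper}]\label{harper}
For each $\epsilon>0$ there is a $c_\epsilon>0$ such that, for all $D$, every subset of $\{0,1\}^D$ of uniform measure between $\epsilon$ and $1-\epsilon$ has an outer vertex boundary of measure at least $c_\epsilon/\sqrt{D}$.
\end{theorem}

For the second, note that two opposite coordinate hyperplanes of sites cut $\T$ into two halves. Given the heights on these hyperplanes, up to a common constant, the halves are independent under $\P_L$, and their laws are mirror images. So $\P_L$ is reflection positive for reflections through sites. These reflections carry the event that a block is bad to the event that its image is bad. The chessboard estimate therefore applies; see \cite{biskup} for an account, and \cite{bk} for its use with gradient measures.

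\begin{theorem}[Chessboard estimate \cite{fils}]\label{chess}
Let $\mathcal{B}$ be the event that all blocks of $\T$ are bad. The $\P_L$-probability that $j$ given distinct blocks are bad is at most $\P_L(\mathcal{B})^{j2^d/N}$.
\end{theorem}

The next lemma is the main step. It works because the proportion $\log d/d$ in Corollary \ref{few} is of smaller order than the proportion $1/\sqrt{d}$ in Theorem \ref{harper}.

\begin{lemma}\label{allbad}
For large $d$, we have $\P_L(\mathcal{B})\leq\mathrm{e}^{-N/d}$ for all $L$.
\end{lemma}

\begin{proof}
Suppose not. For a block $B$, let $S_B$ be the set of its sites that are untyped, or are border sites, or are odd sites that have some type $a$ but do not have $B$-type $a$. Choose $h$ according to $\P_L(\,\cdot\,|\,\mathcal{B})$. Independently, choose a uniform block $B$ and then a site $v$ according to $\lambda_B$. By (\ref{cover}), $v$ is uniform on $\T$. By Corollary \ref{few} and Lemma \ref{border}, both with $A=\mathcal{B}$, the site $v$ is untyped or a border site with probability at most $C\log d/d$.

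Now condition on $h$ and $v$, and suppose that $v$ is odd and has type $a$. The block $B$ is uniform among those that contain $v$. In each coordinate direction it contains either both neighbours of $v$ or a uniformly chosen one of them, and the choices in different directions are independent. Each of the heights $a$ and $a+1$ occurs next to $v$ in at least $j=\lceil\delta d\rceil$ directions. So $v$ fails to have $B$-type $a$ with probability at most $2(j+1)2^{-j}$. We conclude that there are a configuration $h\in\mathcal{B}$ and a block $B$ with
\begin{equation}\label{small}
\lambda_B(S_B)\leq C\frac{\log d}{d}.
\end{equation}

Fix them, and let $A_a\subset\{0,1\}^D$ be the preimage under $\pi$ of the set of sites of type $a$ in $B\setminus S_B$. Every edge has an even endpoint, so adjacent sites outside $S_B$ have the same type. Hence the outer vertex boundary of any union of the sets $A_a$ is contained in $\pi^{-1}(S_B)$.

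Since $B$ is bad, every $A_a$ has measure at most $1-\epsilon$. Their total measure exceeds $3/4$. So either one of them has measure in $[1/4,1-\epsilon]$, or some union of them has measure in $[1/4,1/2]$. In both cases Theorem \ref{harper} gives $\lambda_B(S_B)\geq c_\epsilon/\sqrt{D}$, which contradicts (\ref{small}) for large $d$.
\end{proof}

\begin{corollary}\label{lro}
Let $\mu$ be a torus limit, and put $\zeta=\exp(-2^d/d)$. With $\mu$-probability at least $1-Cd\zeta$, any two given blocks of $\Z^d$ are both good and have the same level.
\end{corollary}

\begin{proof}
By Theorem \ref{chess} and Lemma \ref{allbad}, any $j$ given blocks are all bad with probability at most $\zeta^j$. This bound passes to $\mu$.

First consider two blocks whose positions differ in one coordinate, and work in a coordinate plane of blocks that contains both. In this plane, there is almost surely no infinite $*$-connected set of bad blocks, since $\zeta$ is small. Hence, if the two blocks are not joined by a path of adjacent good blocks, then one of them is bad or is surrounded by a $*$-circuit of bad blocks. There are at most $j8^j$ such circuits of length $j$ around a given block, so this has probability at most $C\zeta$. Along a path of good blocks the level is constant, by Lemma \ref{adjacent}. For two general blocks, change one coordinate at a time.
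\end{proof}

\noindent\emph{Proof of Theorem \ref{flat}.} Take $\epsilon=\gamma^2/5$. Let $B_0=\{0,1,2\}^d$. Let $a_0$ be the level of $B_0$ if this block is good, and let $a_0=h(0)$ otherwise.

We begin with (\ref{fa}). Call a site \emph{exceptional} if it is untyped, or if it has a type $a$ and its own height lies outside $\{a,a+1\}$. Given the heights of the neighbours of a site of type $a$, the height $a$ has Boltzmann weight at least $\mathrm{e}^{-\beta}$, while the heights outside $\{a,a+1\}$ have total weight at most $\tau$. Together with Corollary \ref{few}, this shows that a given site is exceptional with probability $o(1)$.

Suppose that $B$ is good with level $a$. Let $W$ be the set of its odd sites of $B$-type $a$, and let $W'$ be the set of their neighbours in $B$. As $\{0,1\}^D$ is a regular bipartite graph, $\lambda_B(W')\geq\lambda_B(W)\geq\frac12-\epsilon$. All sites of $W'$, and all non-exceptional sites of $W$, have heights in $\{a,a+1\}$. By Corollary \ref{lro}, it follows that, for every block $B$,
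\[\E_\mu\big[\lambda_B(\{x:h(x)\notin\{a_0,a_0+1\}\})\big]\leq2\epsilon+o(1)+Cd\zeta\leq\gamma^2.\]
Averaging over the blocks contained in $\Lambda_n$ and using (\ref{cover}), we obtain
\[\limsup_{n\to\infty}\E_\mu[1-q_n(a_0)-q_n(a_0+1)]\leq\gamma^2.\]
Markov's inequality now gives (\ref{fa}).

Next, suppose that $q_n(a)>1-\delta/3$. Each site that has a type has at least $\delta D$ neighbours whose height is not $a$. By counting these pairs of neighbours, we see that for large $n$ at least half of the sites of $\Lambda_n$ are untyped. By Corollary \ref{few} and Markov's inequality, this has probability $o(1)$, which proves (\ref{fb}).

Finally, $\eta$ is integrable under $\mu$, by Lemma \ref{torus}. By the ergodic theorem, $(h(ne_i)-h(0))/n$ converges almost surely and in $L^1$. The limit is invariant under all translations, because $\eta(ne_i)/n\to0$ in probability, and so it equals $u_i$. If $B_0$ and $B_0+2ne_i$ are good with the same level, then $|h(2ne_i)-h(0)|$ is at most the sum of the oscillations of $h$ on these two blocks. The law of each oscillation does not depend on $n$. Corollary \ref{lro} therefore gives $\mu(u_i\neq0)\leq Cd\zeta$. Hence $\mu(u\neq0)\leq Cd^2\zeta=o(1)$, which is (\ref{fc}). \hfill$\Box$

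\section{Proof of Theorem \ref{main}}\label{sec4}

We first define a function of the gradient that tells upward bumps from downward bumps. Let $p_n(0)$, $p_n(1)$ and $p_n(2)$ be the proportions of the sites of $\Lambda_n$ whose heights lie in the three residue classes modulo $3$, and put
\[\Phi_n=\big(p_n(0)-p_n(1)\big)\big(p_n(1)-p_n(2)\big)\big(p_n(2)-p_n(0)\big).\]
Adding a constant to $h$ permutes the classes cyclically, and so leaves $\Phi_n$ unchanged. Replacing $h$ by $-h$ changes the sign of $\Phi_n$.

Under a translation-invariant gradient measure, the field $h-h(0)$ modulo $3$ becomes stationary when an independent uniform residue is added to it. By the ergodic theorem, $\Phi=\lim_n\Phi_n$ exists almost surely, and it is translation invariant. Under an ergodic measure $\Phi$ is therefore constant. If this constant is not zero, then the measure is not invariant under $h\mapsto-h$.

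To show that $\Phi$ can be non-zero, we compare the surface with the Ising model on $\T$, which has weights $\exp(J\sum_{x\sim y}\sigma_x\sigma_y)$. We shall use the following consequence of the infrared bound.

\begin{theorem}[Fr\"ohlich, Simon and Spencer \cite{fss}]\label{irb}
Let $d\geq3$, and let $\langle\cdot\rangle_J$ be a subsequential limit of these Ising measures as $L\to\infty$. Then
\[m_n:=\frac{1}{|\Lambda_n|^2}\sum_{x,y\in\Lambda_n}\langle\sigma_x\sigma_y\rangle_J\quad\text{satisfies}\quad\liminf_{n\to\infty}m_n\geq1-\frac{I_d}{2dJ}.\]
Here $I_d$ is the expected number of visits of simple random walk on $\Z^d$ to its starting point, so that $I_d\to1$ as $d\to\infty$.
\end{theorem}

Let $\mu$ be a torus limit, and take $J=\beta/(4d)$. By passing to a further subsequence, we may assume that $\mu$ and $\langle\cdot\rangle_J$ are obtained along the same values of $L$. For $0<\gamma<1/2$, define
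\[K_n=\{a\in\Z:q_n(a)+q_n(a+1)\geq1-\gamma\},\qquad
M_n(a)=\frac{1}{|\Lambda_n|}\sum_{x\in\Lambda_n}\mathrm{sgn}\big(h(x)-a-\tfrac12\big).\]
Note that $|K_n|\leq2$.

\begin{lemma}\label{ising}
For every $n$,
\[\E_\mu\bigg[\sum_{a\in K_n}M_n(a)^2\bigg]\geq m_n\,\E_\mu|K_n|.\]
\end{lemma}

\begin{proof}
We work on $\T$, with $L>2n+1$. Summing over the height functions modulo constants and over $a\in\Z$ is the same as summing over all functions $h:\T\to\Z$ with $a=0$. Write $h(x)-\frac12=\sigma_x\xi_x$, where $\sigma_x=\pm1$ and $\xi_x\in\{\frac12,\frac32,\ldots\}$. The condition $0\in K_n$ depends only on $\xi$, and $M_n(0)$ is the average of $\sigma$ over $\Lambda_n$.

The energy of an edge $xy$ is $V(\xi_x-\xi_y)$ if $\sigma_x=\sigma_y$, and $V(\xi_x+\xi_y)$ otherwise. Hence, for each $\xi$ of positive weight, the signs form an Ising model with couplings
\[J_{xy}=\tfrac12\big(V(\xi_x+\xi_y)-V(|\xi_x-\xi_y|)\big)\in[0,\infty].\]
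Since $\xi_x+\xi_y\geq|\xi_x-\xi_y|+1$, convexity gives $J_{xy}\geq V(1)/2=J$. By Griffiths' inequality \cite[Chapter 3]{fv}, two-point functions are increasing in the couplings. So, given $\xi$, the mean of $\sigma_x\sigma_y$ is at least its mean in the Ising model on $\T$ with constant coupling $J$.

Average this bound over $x,y\in\Lambda_n$, and sum over those $\xi$ for which $0\in K_n$. This gives the assertion on $\T$. Both random variables in the statement are bounded local functions of $\eta$, so we may let $L\to\infty$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $\beta>2$, and put
\[m=\frac12\bigg(1-\frac2\beta\bigg),\qquad\gamma=\min\bigg\{\frac{m}{32},\ \frac{\delta}{12},\ \frac14\sqrt{\frac m2}\bigg\}.\]
Take $d$ so large that Theorem \ref{flat} applies and $1-2I_d/\beta>m$. Let $\mu$ be a torus limit, which exists by Lemma \ref{torus}. For all large $n$, we have $m_n\geq m$ by Theorem \ref{irb}, and $\E_\mu|K_n|\geq1/2$ by (\ref{fa}).

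Let $A_n$ be the event that $M_n(a)^2\geq m/2$ for some $a\in K_n$. By Lemma \ref{ising},
\[m\,\E_\mu|K_n|\leq\frac m2\,\E_\mu|K_n|+2\mu(A_n),\]
and so $\mu(A_n)\geq m/8$ for large $n$.

Suppose that $A_n$ occurs, with $a$ as in its definition, and that the event in (\ref{fb}) does not occur. Then $q_n(a)$ and $q_n(a+1)$ are both at least $\delta/3-\gamma\geq3\gamma$, and
\[|q_n(a+1)-q_n(a)|\geq|M_n(a)|-\gamma\geq3\gamma.\]
The frequencies of the residue classes of $a$, $a+1$ and $a+2$ exceed $q_n(a)$, $q_n(a+1)$ and $0$, respectively, by amounts between $0$ and $\gamma$. Any two of these frequencies therefore differ by at least $2\gamma$, and $|\Phi_n|\geq8\gamma^3$. Letting $n\to\infty$ and using (\ref{fb}) and (\ref{fc}), we obtain
\[\mu\big(|\Phi|\geq8\gamma^3,\ u=0\big)\geq\frac m8-2\gamma>0.\]

Consequently, with positive probability, an ergodic component $\nu$ of $\mu$ has slope zero and has $\Phi\neq0$. By Lemma \ref{torus}, almost every ergodic component is a phase. Since $V$ is even, the image of such a $\nu$ under $h\mapsto-h$ is also a phase of slope zero, and it has the opposite value of $\Phi$. \hfill$\Box$

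\section{Torus limits}\label{sec5}

The following lemma is of a standard kind; compare \cite{sheffield}. We include a proof because $V$ may take the value $\infty$ and the gradients may be unbounded. In this section $d\geq2$ and $V$ are fixed, and $\Ent$ denotes Shannon entropy.

\begin{lemma}\label{torus}
Torus limits exist. Each torus limit $\mu$ is a translation-invariant gradient Gibbs measure of finite energy, and it minimises $F$ among all translation-invariant gradient measures. Almost every ergodic component of $\mu$ is a phase.
\end{lemma}

\begin{proof}
Every integer-valued random variable $X$ satisfies
\[\Ent(X)\leq\tfrac12\E[V(X)]+c_V,\qquad c_V=\log\sum_{k\in\Z}\mathrm{e}^{-V(k)/2}<\infty.\]
Let $\mathcal{E}_L$ be the mean energy per site under $\P_L$. Since $\Ent(\P_L)-N\mathcal{E}_L=\log Z_L\geq0$, subadditivity of entropy gives
\begin{equation}\label{energy}
N\mathcal{E}_L\leq\Ent(\P_L)\leq\tfrac12N\mathcal{E}_L+dNc_V.
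\end{equation}
Thus $\mathcal{E}_L\leq2dc_V$. As $V(k)\geq V(1)|k|$, the gradients have bounded first moments, and torus limits exist. Translation invariance and the Gibbs property are statements about the laws of finitely many gradients, so they pass to a limit $\mu$.

By Shearer's inequality, applied to the translates of $\Lambda_n$, we have
\[\frac{\Ent(\P_L)}{N}\leq\frac{\Ent_{\P_L}(\eta|_{\Lambda_n})}{|\Lambda_n|}.\]
The entropy of finitely many integer-valued variables is continuous under weak convergence with bounded first moments. Letting $L\to\infty$ along the subsequence and then $n\to\infty$, we get $\limsup_L\Ent(\P_L)/N\leq s(\mu)$. Fatou's lemma gives $\mathcal{E}(\mu)\leq\liminf_L\mathcal{E}_L$. Hence, along the subsequence,
\begin{equation}\label{fup}
F(\mu)\leq\liminf_{L\to\infty}\bigg(-\frac1N\log Z_L\bigg).
\end{equation}

Now let $\nu$ be any translation-invariant gradient measure of finite energy. Let $Q=\{0,\ldots,L/2\}^d$, and let $Z_Q$ and $\P_Q$ be the partition function and the measure on $Q$ with free boundary conditions, again modulo constants. The finite-volume variational inequality, applied to the marginal of $\nu$ on $Q$, gives
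\[\log Z_Q\geq-|Q|F(\nu)-o(N),\qquad L\to\infty.\]
The argument for (\ref{energy}) shows that the total energy under $\P_Q$ has mean $O(N)$. So the gradient along any one edge has entropy $O(\log L)$. The boundary of $Q$ is connected, and hence the restriction of $h$ to it, modulo constants, has entropy $O(L^{d-1}\log L)=o(N)$. Some boundary configuration $b$ therefore has $\P_Q(b)\geq\mathrm{e}^{-o(N)}$.

Cover $\T$ by $2^d$ reflected copies of $Q$. Place the reflected copies of $b$ on their boundaries, and fill in their interiors independently. Every edge of $\T$ lies in at least one copy of $Q$, and $V\geq0$. Thus $Z_L\geq(\P_Q(b)Z_Q)^{2^d}$, and so $\liminf_LN^{-1}\log Z_L\geq-F(\nu)$. With (\ref{fup}), this shows that $F(\mu)\leq F(\nu)$.

Finally, the energy and the entropy of $\mu$ are the averages of those of its ergodic components. So almost every component also minimises $F$. Almost every ergodic component of a translation-invariant Gibbs measure is itself Gibbs; see \cite[Chapter 14]{georgii}, and \cite[Chapter 3]{sheffield} for gradient measures. This completes the proof.
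\end{proof}

\end{document}
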